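\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\title{Confluence versus Strong Confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a confluent graph that is not strongly confluent, which settles a
question left open by Hui, Pelsmajer, Schaefer, and \v{S}tefankovi\v{c}. We
also prove that the two notions coincide on triangle-free graphs. For drawings
with all vertices on the boundary of a disk, in an order that is not
prescribed, we give polynomial-time recognition algorithms for triangle-free
graphs and for arbitrary directed graphs.
\end{abstract}

\section{Introduction}\label{se:intro}

Merging edges into common tracks makes it possible to draw many non-planar
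graphs without crossings. This idea was formalized by Dickerson, Eppstein,
Goodrich, and Meng~\cite{degm}. A \emph{confluent drawing} of a graph is a
planar system of smooth tracks in which two vertices are joined by a smooth
curve \emph{without self-intersections} exactly when they are adjacent. A graph
that has such a drawing is \emph{confluent}. Interval graphs, cographs, and
complements of trees are confluent, while the Petersen graph is
not~\cite{degm}.

A train running on the tracks has no reason to avoid a place it has already
visited. Hui, Pelsmajer, Schaefer, and \v{S}tefankovi\v{c}~\cite{hpss}
therefore considered a second reading, in which \emph{every} smooth curve
between two distinct vertices stands for an edge, and called the resulting
graphs \emph{strongly confluent}. This reading is easier to work with, since
smooth curves can be concatenated freely. In particular, they placed the
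recognition of strongly confluent graphs in NP, but did not obtain the same
result for confluent graphs. One system of tracks may well represent different
graphs under the two readings. However, it was left open whether every
confluent graph can be redrawn so as to be strongly confluent.

Much of the later work concerns \emph{strict} drawings, in which each edge is
represented by a unique curve and no curve returns to its starting vertex. For
these the two readings agree. Eppstein \emph{et al.}~\cite{strict} proved that
deciding the existence of a strict drawing is NP-complete, and that it takes
polynomial time if the vertices have to lie in a given order on the boundary of
a disk. F\"orster \emph{et al.}~\cite{fgkn} compared the graphs with strict
drawings to classes of intersection graphs.

Less is known about drawings in a disk, called \emph{outerconfluent}, when they
need not be strict and the order of the vertices is free. The bipartite graphs
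that have such a drawing \emph{with each color class consecutive} are the
bipartite permutation graphs~\cite{hpss}. The graphs with tree-like drawings
have also been characterized~\cite{delta,hpss}. These results do not cover even
all the bipartite outerplanar graphs.

\medskip\noindent{\bf Our contributions.}
We exhibit a $3$-colorable graph on $31$ vertices that is confluent and not
strongly confluent (Section~\ref{se:separation}). The construction also
separates the two notions for drawings in a disk. We then prove that triangles
are unavoidable in any such example, as every triangle-free confluent graph is
strongly confluent (Section~\ref{se:collapse}). Finally, we characterize the
vertex orders that allow an outerconfluent drawing of a triangle-free graph or
of an arbitrary digraph (Section~\ref{se:outer}). The characterizations consist
of consecutivity constraints on the components that remain after a
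neighborhood is deleted. They yield recognition algorithms that run in
$O(n(n+m))$ time on inputs with $n$ vertices and $m$ edges.

\section{Preliminaries}\label{se:prelim}

Graphs are finite and simple. Digraphs have no loops or parallel arcs, but may
have opposite arcs. We write $N(v)$ for the set of neighbors of $v$ and
$N^+(v)$ for its set of out-neighbors. The sets $N[v]$ and $N^+[v]$ also
include $v$.

\medskip\noindent{\bf Tracks.}
A \emph{track} on a set $V$ of vertices is a finite plane multigraph whose
nodes are the elements of $V$ and some further nodes, the \emph{switches}. Its
edges are called \emph{branches}. The branch ends at each switch are divided
into two \emph{sides}, each of which is consecutive in the rotation around the
switch and may be empty. In a geometric realization the two sides leave the
switch in opposite directions along a common tangent.

A \emph{route} is a walk of positive length from a vertex to a vertex whose
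inner nodes are switches, and which at each visit to a switch enters through
one side and leaves through the other. A route is \emph{simple} if it repeats
no node. Thus routes are the smooth curves of~\cite{hpss}, and simple routes
are the locally monotone curves of~\cite{degm}. The degree of the switches is
immaterial: one may merge the branches of each side, two at a time, and connect
the two sides by a short branch.

A track on $V(G)$ is a \emph{confluent drawing} of $G$ if two distinct vertices
are adjacent exactly when a simple route joins them. It is a \emph{strongly
confluent drawing} of $G$ if two distinct vertices are adjacent exactly when a
route joins them. A \emph{route of an edge} is a route between its ends, which
in a confluent drawing is required to be simple. If the track lies in a disk
and all the vertices are on its boundary, then we speak of
\emph{outerconfluent} and \emph{strongly outerconfluent} drawings.

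The following observation is well known~\cite{degm,kn}.

\begin{lemma}\label{le:exchange}
Let $ab$ and $cd$ be edges with four distinct ends. Suppose that a route of
$ab$ meets a route of $cd$ in a confluent or strongly confluent drawing. Then
$ab$ and $cd$ lie on a common $4$-cycle. Equivalently, each of the four ends
has a neighbor on the other edge.
\end{lemma}

\begin{proof}
Follow the first route from $a$ until it reaches a node of the second route.
This node is a switch, and the second route uses both of its sides. Hence we
can continue along the second route to $c$ or to $d$. The resulting route is
simple if the two given ones are. So $a$ has a neighbor in $\{c,d\}$, and the
same argument applies to the other three ends. The two formulations are
equivalent because a bipartite graph with two vertices in each class has a
perfect matching exactly when it has no isolated vertex.
\end{proof}

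We use planarity through the following classical fact.

\begin{theorem}[van Kampen~\cite{vk}]\label{th:vk}
Under every continuous map of $K_5$ to the plane, the images of some two edges
with no common end intersect.
\end{theorem}

\medskip\noindent{\bf Matchings.}
Given a matching $M$, a path or a walk is \emph{alternating} if its edges lie
alternately in $M$ and outside $M$. An alternating path between two distinct
nodes not covered by $M$ is \emph{augmenting}. We need the following special
case of the Gallai--Edmonds structure theorem; see~\cite{edmonds}
and~\cite[Section~3.2]{lp}.

\begin{theorem}[Gallai and Edmonds]\label{th:ge}
Let $M$ be a matching that covers all the nodes of a graph $H$ except one node
$u$. Let $D$ be the set of nodes that can be reached from $u$ by an alternating
path of even length, possibly zero. Let $A$ be the set of nodes outside $D$
that have a neighbor in $D$.
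\begin{enumerate}
\item[(i)] Each component $B$ of $H[D]$ has exactly one node, its \emph{base},
that is not covered by an edge of $M$ inside $B$. Every node of $B$ can be
reached from the base by an alternating path of even length inside $B$.
\item[(ii)] The node $u$ is a base, and $M$ matches the other bases bijectively
with the nodes of $A$.
\end{enumerate}
\end{theorem}

\medskip\noindent{\bf PQ-trees.}
Consider a family of nonempty subsets of an $n$-element set, of total size $s$.
In $O(n+s)$ time one can decide whether there is a circular order in which each
of these subsets is consecutive. If there is one, then a PQ-tree representing
all such orders can be computed within the same time~\cite{bl,hm}.

\section{A Confluent Graph That Is Not Strongly Confluent}\label{se:separation}

In this section we separate the two notions. We first study a graph on six
vertices, and then attach a frame that forces some of its routes to meet.

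Let $K$ consist of the path $(s,x,y,t)$ and of two non-adjacent vertices $u$
and $v$, each adjacent to the four vertices of the path. The non-edges of $K$
are
\[
sy,\qquad xt,\qquad st,\qquad uv .
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,
  vx/.style={circle,draw,fill=white,inner sep=1pt,minimum size=15pt}]
\coordinate (p) at (-1,0);
\coordinate (r) at (1,0);
\coordinate (g) at (0,1);
\foreach \w/\i/\j in {p/45/180,p/270/360,r/0/135,r/180/270,g/45/135,g/225/315}
  \fill[gray!40] (\w) -- ++(\i:0.33) arc (\i:\j:0.33) -- cycle;
\node[vx] (x) at (-2.7,0) {$x$};
\node[vx] (y) at (2.7,0) {$y$};
\node[vx] (u) at (-1,2) {$u$};
\node[vx] (v) at (1,2) {$v$};
\node[vx] (s) at (-1,-1.3) {$s$};
\node[vx] (t) at (1,-1.3) {$t$};
\draw (x)--(p)--(r)--(y);
\draw (u)--(g)--(r)--(t);
\draw (v)--(g)--(p)--(s);
\foreach \w in {p,r,g} \fill (\w) circle (1.6pt);
\node at (-1.25,-0.25) {$p$};
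\node at (1.25,-0.25) {$r$};
\node at (0.38,1) {$g$};
\end{tikzpicture}
\caption{The track of Lemma~\ref{le:core}. Two branches that enclose a shaded
sector belong to the same side of their switch.}\label{fi:core}
\end{figure}

\begin{lemma}\label{le:core}
The graph $K$ has an outerconfluent drawing in which the vertices appear in the
circular order $x,u,v,y,t,s$.
\end{lemma}

\begin{proof}
Take the track in Fig.~\ref{fi:core}. Naming each branch by its other end, the
sides of the three switches are
\[
g:\ \{u,v\}\mid\{p,r\},\qquad
p:\ \{g,x\}\mid\{r,s\},\qquad
r:\ \{g,y\}\mid\{p,t\}.
\]
The routes from $s$ are $spx$, $spgu$, and $spgv$. The routes from $x$ are
$xps$, $xpry$, $xprgu$, and $xprgv$. All of them are simple, and they end
precisely at the neighbors of $s$ and of $x$, respectively. By symmetry, the
same holds for $t$ and $y$. The only pair left is $\{u,v\}$. The routes from
$u$ to $v$ are $ugprgv$ and $ugrpgv$, and both visit $g$ twice.
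\end{proof}

The next lemma shows that an unwanted route arises in every track in which the
route of $xy$ meets the routes of $us$ and $vt$.

\begin{lemma}\label{le:forced}
Consider a strongly confluent drawing of a graph that contains $K$ as an
induced subgraph. Let $R$ be a route from $x$ to $y$, let $P$ be a route from
$u$ to $s$, and let $Q$ be a route from $t$ to $v$. Then $R$ does not meet both
$P$ and $Q$.
\end{lemma}

\begin{proof}
Suppose that $R$ shares a switch $\alpha$ with $P$ and a switch $\beta$ with
$Q$. Fix one visit of $R$ and one of $P$ to $\alpha$, and one visit of $R$ and
one of $Q$ to $\beta$.

At the chosen visits, $P$ and $R$ traverse $\alpha$ in the same direction.
Otherwise we could follow $P$ backwards from $s$ to $\alpha$ and continue along
$R$ to $y$, whereas $sy$ is not an edge. Likewise, $Q$ and $R$ traverse $\beta$
in the same direction. Otherwise we could follow $R$ from $x$ to $\beta$ and
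continue along $Q$ backwards to $t$, whereas $xt$ is not an edge.

If the visit to $\alpha$ comes no later than the visit to $\beta$ along $R$,
then follow $P$ from $u$ to $\alpha$, then $R$ to $\beta$, and then $Q$ to $v$.
Otherwise, follow $Q$ from $t$ to $\beta$, then $R$ to $\alpha$, and then $P$
to $s$. In both cases we obtain a route between two distinct non-adjacent
vertices, a contradiction.
\end{proof}

We now add the frame. As in~\cite{degm,strict}, we use subdivided edges to keep
its routes apart from the others. Join every two consecutive vertices of the
circular sequence $x,u,v,y,t,s$ by a new path with four edges, and let $G_0$ be
the resulting graph. The six paths form a cycle, which we call the \emph{rim}.
Then add a vertex $h$ and join it to each vertex of $K$ by a new path with two
edges, called a \emph{spoke}. The resulting graph $G_1$ has $6+18+7=31$
vertices.

\begin{theorem}\label{th:separation}
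The graph $G_1$ is $3$-colorable and confluent, but it is not strongly
confluent. The graph $G_0$ is outerconfluent, but it is not strongly
outerconfluent.
\end{theorem}

\begin{proof}
Color $K$ with the classes $\{u,v\}$, $\{s,y\}$, and $\{x,t\}$, and give $h$
any color. All the other vertices have degree two and can be colored greedily.

Adding the rim along the boundary of the disk turns the drawing of
Lemma~\ref{le:core} into an outerconfluent drawing of $G_0$. Further, to any
drawing of $G_0$ in a disk we can add $h$ and the spokes outside the disk, with
one branch per edge. This shows that $G_1$ is confluent. It also shows that
$G_1$ would be strongly confluent if $G_0$ were strongly outerconfluent.

It remains to rule out a strongly confluent drawing of $G_1$. Suppose there is
one, and fix a route for each edge. A cycle through an edge of the rim or of a
spoke contains a whole rim path or two whole spokes, and at least one more
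edge. Hence no such edge lies on a $4$-cycle. By Lemma~\ref{le:exchange}, if
the routes of two edges with no common end meet, then both edges belong to $K$.

Consider the subdivision of $K_5$ on $x,u,y,s,h$ that consists of the rim, of
the four spokes ending at $x,u,y,s$, and of the edges $xy$ and $us$.
Concatenating the fixed routes gives a continuous map of $K_5$ to the plane.
Two edges of $K_5$ with no common end correspond to vertex-disjoint paths of
$G_1$. By Theorem~\ref{th:vk}, the subdivision therefore has two edges with no
common end whose routes meet. Both belong to $K$, so they are $xy$ and $us$.

The same argument, applied to $x,v,y,t,h$, shows that the route of $xy$ meets
the route of $vt$. This contradicts Lemma~\ref{le:forced}.
\end{proof}

\section{Triangle-Free Graphs}\label{se:collapse}

In this section we prove that a confluent drawing of a triangle-free graph can
always be turned into a strongly confluent one. We translate routes into
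alternating walks, as is standard for paths in bidirected graphs, and then
shrink blossoms as in the matching algorithm of Edmonds~\cite{edmonds}.
Shrinking a blossom can change which pairs of nodes are joined by augmenting
paths. We show that, in the absence of triangles, suitably chosen blossoms can
be shrunk without any such change.

A \emph{model} of a graph $G$ is a pair $(H,M)$, where $H$ is a planar graph
and $M$ is a matching of $H$, with two properties. First, the nodes not covered
by $M$ are exactly the vertices of $G$. Second, two distinct vertices are
adjacent in $G$ exactly when an augmenting path joins them.

Every confluent graph has a model. Namely, pull each switch of a confluent
drawing apart into two nodes, one for each side, and join them by an edge of
$M$. This preserves planarity, since the sides are consecutive, and it turns
the simple routes into the augmenting paths. Loops and redundant parallel edges
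outside $M$ can be discarded. Conversely, contracting the edges of $M$ in a
planar drawing of $H$ gives a track whose routes correspond to the alternating
walks between vertices of $G$.

Let $(H,M)$ be a model of $G$ and let $u\in V(G)$. After deleting from $H$ all
the vertices of $G$ other than $u$, we can apply Theorem~\ref{th:ge}. Let $D_u$
and $A_u$ be the resulting sets. Appending an edge to an alternating path of
even length from $u$ shows that
\begin{equation}\label{eq:nbr}
\text{every vertex $a\neq u$ of $G$ that is adjacent in $H$ to a node of $D_u$
belongs to $N(u)$.}
\end{equation}
Here and below, $N(u)$ is the neighborhood of $u$ in $G$.

\begin{lemma}\label{le:shrink}
Let $G$ be triangle-free, and let $(H,M)$ be a model of $G$ with the smallest
number of nodes. Then $D_u$ is an independent set of $H$ for every $u\in V(G)$.
\end{lemma}

\begin{proof}
Suppose that a component $B$ of $H[D_u]$ has more than one node. We first
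determine where a path can end after it leaves $B$.

\begin{claim}\label{cl:leave}
Let $Q$ be an alternating path of $H$ that starts in $B$, whose first edge
leaves $B$ and is not in $M$, and that ends at a vertex $a$ of $G$. Then
$a\in N(u)$.
\end{claim}

\begin{proof}
An edge that leaves a component of $H[D_u]$ leads either to a vertex of $G$
other than $u$ or to a node of $A_u$. If $Q$ uses such an edge to reach a
vertex of $G$, then it ends there and~\eqref{eq:nbr} applies. Suppose that it
reaches a node of $A_u$ through an edge outside $M$. Then it continues through
an edge of $M$ to the base of a component $B'$. All the nodes of $B'$ are
covered by $M$, so $Q$ does not end in $B'$. The only edge of $M$ that leaves
$B'$ has just been used. Hence $Q$ leaves $B'$ through an edge outside $M$, and
we can repeat the argument.
\end{proof}

Let $H'$ be obtained from $H$ by contracting $B$ into its base, discarding
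loops and redundant parallel edges as before. Let $M'$ consist of the edges of
$M$ that are not inside $B$. Then $H'$ is planar and has fewer nodes than $H$,
and the nodes not covered by $M'$ are the vertices of $G$. We reach a
contradiction by showing that $(H',M')$ is a model of $G$. Augmenting paths
that avoid $B$ are not affected by the contraction, so we only consider the
other ones.

Let $P'$ be an augmenting path of $H'$ that contains the contracted node. At
this node, $P'$ uses exactly one edge outside $M'$, which comes from an edge of
$H$ incident to some $z\in B$. In the other direction, $P'$ either ends, in
which case the base is $u$, or uses the edge of $M$ incident to the base.
Insert the path from the base to $z$ given by Theorem~\ref{th:ge}(i). The
result is an augmenting path of $H$ with the same ends.

Conversely, let $P$ be an augmenting path of $H$ from $a$ to $b$ that meets
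$B$. Let $z$ and $z'$ be its first and its last node in $B$. Let $P_a$ be the
subpath of $P$ from $z$ back to $a$, and let $P_b$ be the subpath from $z'$ to
$b$. Call such a subpath \emph{free} if it starts with an edge outside $M$.

If both subpaths were free, then $a,b\in N(u)$ by Claim~\ref{cl:leave}. Since
$ab$ is an edge, $G$ would contain a triangle. A subpath that is not free
either consists of the single node $u$ or starts with the edge of $M$ that
leaves $B$. Only one of these two possibilities exists for $B$, and it cannot
apply to both subpaths. Hence exactly one of $P_a$ and $P_b$ is free, and the
other one starts at the base. Joining them at the contracted node gives an
augmenting path of $H'$ from $a$ to $b$.
\end{proof}

\begin{theorem}\label{th:collapse}
Every triangle-free confluent graph is strongly confluent. In fact, it has a
drawing that is both confluent and strongly confluent.
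\end{theorem}

\begin{proof}
Take a model $(H,M)$ with the smallest number of nodes, and consider the track
obtained by contracting $M$. Every edge of the graph has a simple route in this
track. It suffices to show that every alternating walk from a vertex $u$ to a
vertex $a\neq u$ satisfies $a\in N(u)$.

The walk starts in $D_u$ with an edge outside $M$. By Lemma~\ref{le:shrink}, an
edge from $D_u$ leads either to a vertex other than $u$, where the walk ends,
or to a node of $A_u$. In the latter case, the next edge is in $M$ and returns
to $D_u$, and the edge after it is again outside $M$. Therefore the last edge
of the walk joins a node of $D_u$ to $a$, and $a\in N(u)$ by~\eqref{eq:nbr}.
\end{proof}

In particular, Theorem~\ref{th:collapse} applies to bipartite graphs, so the
number of colors in Theorem~\ref{th:separation} is the smallest possible.

\section{Outerconfluent Drawings}\label{se:outer}

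In this section we give the recognition algorithms for drawings in a disk.
Along with triangle-free graphs we treat digraphs, whose confluent drawings
were defined in~\cite{degm}. In a \emph{directed track} every branch is
directed, and at each switch the incoming branches form one side and the
outgoing branches form the other. The track is a drawing of a digraph if, for
distinct vertices $a$ and $b$, the arc $(a,b)$ is present exactly when there is
a directed route from $a$ to $b$. Such a route can always be shortened to a
simple one, so the two readings agree for digraphs.

\subsection{A Characterization of the Feasible Orders}

Fix a circular order of the vertices. Two edges or arcs \emph{alternate} if
they have four distinct ends and the ends of one separate the ends of the
other. For a graph, we call the order \emph{admissible} if any two alternating
edges lie on a common $4$-cycle. This is the condition that all crossings be
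represented, in the terminology of Klute and N\"ollenburg~\cite{kn}. For a
digraph, we call the order \emph{admissible} if, whenever two arcs $(a,b)$ and
$(c,d)$ alternate, $(a,d)$ and $(c,b)$ are arcs as well.

The condition for digraphs is a Boolean counterpart of the Monge property. Chen
and Tan~\cite{ct} proved that the latter characterizes the directed distances
among terminals on one face of a planar digraph, and showed how to find a
suitable order of the terminals. Their input satisfies the triangle inequality.
Our digraphs need not be transitive, since a route cannot pass through a
vertex.

\begin{lemma}\label{le:admissible}
Let $G$ be a triangle-free graph or a digraph. Then $G$ has an outerconfluent
drawing with a given circular order if and only if the order is admissible. For
triangle-free graphs, the same holds for strongly outerconfluent drawings.
Given an admissible order, a drawing can be constructed in polynomial time.
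\end{lemma}

\begin{proof}
In a disk, the routes of alternating edges or arcs must meet. For graphs,
admissibility then follows from Lemma~\ref{le:exchange}. For digraphs, it
follows by exchanging the final parts of the two routes at a common switch.

Suppose now that the order is admissible. Place the vertices on a circle in
this order, and draw each edge or arc as a curve inside the circle. Do this so
that the curves of an alternating pair cross exactly once, no other two curves
share an inner point, and no three curves share an inner point. Straight
segments between points in general position will do, with opposite arcs bent
slightly apart.

An \emph{oriented curve} $(a,b)$ is the curve of the arc $(a,b)$, or the curve
of the edge $ab$ traversed from $a$ to $b$. Two crossing oriented curves
$(a,b)$ and $(c,d)$ \emph{agree} if $(a,d)$ and $(c,b)$ are arcs or edges of
$G$. In a digraph, crossing curves always agree. In a graph, $(a,b)$ agrees
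with at least one of $(c,d)$ and $(d,c)$ by admissibility, and with at most one
because there are no triangles. Moreover, reversing both curves preserves
agreement.

Turn each crossing into a switch as follows. If the two curves agree when they
are oriented as $(a,b)$ and $(c,d)$, then the branches toward $a$ and $c$ form
one side, and those toward $b$ and $d$ form the other. Each side is
consecutive, and each curve becomes a simple route. It remains to show that no
unwanted route arises.

Call a sequence $e_1,\dots,e_k$ of oriented curves $e_i=(x_i,y_i)$ a
\emph{chain} if consecutive curves cross and agree, and if, for $1<i<k$, the
curve $e_i$ meets $e_{i-1}$ strictly before it meets $e_{i+1}$. A chain
describes a route from $x_1$ to $y_k$ that changes from $e_i$ to $e_{i+1}$ at
their crossing. Every route, directed in the case of a digraph, is described by
a chain. We prove the following by induction on $k$:
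\begin{quote}
If $G$ is a graph, then $x_1y_k$ is an edge. If $G$ is a digraph, then
$(x_1,y_k)$ is an arc or $x_1=y_k$.
\end{quote}
This is clear for $k=1$, so let $k\geq2$.

If $G$ is a graph, we start with an observation. For each $i<k$, induction
applied to $e_i,\dots,e_{k-1}$ shows that $x_i$ is adjacent to $y_{k-1}$. So is
$x_k$, because $e_{k-1}$ and $e_k$ agree. As there are no triangles,
\begin{equation}\label{eq:tails}
x_ix_k\notin E(G)\qquad\text{for all } i<k.
\end{equation}
It follows that $x_1\neq y_k$, that no $e_i$ is the reverse of $e_k$, and that
every $e_i$ that crosses $e_k$ agrees with it.

We now treat graphs and digraphs together. If $e_k=e_i$ for some $i<k$, apply
induction to $e_1,\dots,e_i$. We may thus assume that the curve of $e_k$
differs from all the earlier curves. If $e_k$ crosses the part of some $e_i$
that is traversed by the route, with $i\leq k-2$, then $e_1,\dots,e_i,e_k$ is a
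shorter chain, and induction applies again. If $x_1$ is an end of $e_k$, then
the statement is immediate.

In the remaining case, consider the route described by $e_1,\dots,e_{k-1}$. It
runs from $x_1$ to $y_{k-1}$, neither of which is an end of $e_k$. It meets
$e_k$ exactly once, namely at the crossing of $e_{k-1}$ and $e_k$. Hence $e_k$
separates $x_1$ from $y_{k-1}$. In particular these two vertices are distinct,
so by induction $(x_1,y_{k-1})$ is an edge or an arc, and it alternates with
$e_k$. In a digraph, admissibility gives the arc $(x_1,y_k)$. In a graph, it
gives a neighbor of $x_1$ in $\{x_k,y_k\}$, and this neighbor is $y_k$
by~\eqref{eq:tails}.
\end{proof}

The statement about strongly outerconfluent drawings does not extend to graphs
with triangles. The order in Lemma~\ref{le:core} is admissible, and by
Lemma~\ref{le:forced} it allows no strongly outerconfluent drawing of $K$.

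\subsection{Finding an Order for a Graph}

We now express admissibility by consecutivity constraints. The next lemma holds
also in the presence of triangles. It is related to the observation of
F\"orster \emph{et al.}~\cite{fgkn} that, in a strict outerconfluent drawing, a
cop placed at a vertex confines a robber to one side of each incident edge.

\begin{lemma}\label{le:intervals}
A circular order of the vertices of a connected graph $G$ is admissible if and
only if, for every vertex $v$, each component of $G-N[v]$ is consecutive.
\end{lemma}

\begin{proof}
Suppose that the order is not admissible. Then there are alternating edges $vw$
and $ab$ such that $v$ is adjacent to neither $a$ nor $b$. The component of
$G-N[v]$ that contains $a$ and $b$ contains neither $v$ nor $w$, so it is not
consecutive.

Conversely, suppose that a component $C$ of $G-N[v]$ is not consecutive. Then
there is a vertex $w\notin C$ such that $v$ and $w$ separate two vertices of
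$C$. Since $C$ is connected, they separate the ends of some edge $ab$ of $C$.

We choose a path from $v$ to $w$ as follows. If $w\in N(v)$, take the edge
$vw$. Otherwise $w$ lies in a component $C'\neq C$ of $G-N[v]$. Since $G$ is
connected, we can go from $v$ to a vertex of $N(v)$ that has a neighbor in
$C'$, and continue to $w$ inside $C'$. In both cases the path avoids $C$, so
one of its edges alternates with $ab$. Every edge of the path has an end that
is $v$ or lies in $C'$, and such an end has no neighbor in $C$. Hence the order
is not admissible.
\end{proof}

\begin{theorem}\label{th:graphs}
For a connected triangle-free graph $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is outerconfluent;
\item[(ii)] $G$ is strongly outerconfluent;
\item[(iii)] $V(G)$ has a circular order in which each component of $G-N[v]$ is
consecutive, for every vertex $v$.
\end{enumerate}
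Whether a triangle-free graph is outerconfluent can be decided in $O(n(n+m))$
time. For a connected graph, a PQ-tree representing all the feasible orders is
obtained within the same time.
\end{theorem}

\begin{proof}
The equivalence follows from Lemmas~\ref{le:admissible}
and~\ref{le:intervals}. For each vertex $v$, the components of $G-N[v]$ are
found in $O(n+m)$ time and have total size at most $n$. Hence the PQ-tree for
all these constraints is computed in $O(n^2)$ further time. A disconnected
graph has an admissible order exactly when each of its components has one,
since the orders of the components can be concatenated.
\end{proof}

For the reading with simple routes, the algorithm extends to some graphs with
triangles. A \emph{split} of a connected graph $G$ is a partition $(V_1,V_2)$
of its vertices, with $|V_1|,|V_2|\geq2$, such that the edges between the parts
form a complete bipartite graph on some sets $W_1\subseteq V_1$ and
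$W_2\subseteq V_2$. Choosing $w_i\in W_i$, we decompose $G$ into
$G[V_1\cup\{w_2\}]$ and $G[V_2\cup\{w_1\}]$. Repeating this step until no split
is left produces the \emph{pieces} of $G$, and takes polynomial
time~\cite{cunningham}.

\begin{corollary}\label{co:splits}
Outerconfluence can be decided in polynomial time for the connected graphs
whose pieces are triangles or triangle-free.
\end{corollary}

\begin{proof}
A triangle is outerconfluent. By Theorem~\ref{th:graphs}, it thus suffices to
show that a graph with a split is outerconfluent exactly when the two graphs of
its decomposition are. These are induced subgraphs, which proves one direction.
For the other, place their drawings in two disks that touch only at the copies
of $w_2$ and $w_1$. Turn the point of contact into a switch that has one side
in each disk. A simple route visits this switch at most once. Hence it either
stays in one disk or joins a vertex of $W_1$ to a vertex of $W_2$, and every
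such pair is joined. A small thickening at the point of contact merges the two
disks into one.
\end{proof}

This class contains all the connected parity graphs, whose pieces are bipartite
or complete~\cite{cd}.

\subsection{Finding an Order for a Digraph}

For digraphs the constraints also involve the arcs that enter a component.
Throughout this subsection, adjacency and connectivity refer to the underlying
graph.

Fix a vertex $a$ of a digraph $G$, and let $C$ be a component of $G-N^+[a]$. An
\emph{entry} of $C$ is a vertex of $N^+(a)$ that has an arc to $C$. If $C$ has
at most one entry, let $\widehat C=C$. Otherwise, let $\widehat C$ be the union
of all the components of $G-N^+[a]$ that have the same entries as $C$.

\begin{lemma}\label{le:directed}
A circular order of the vertices of a biconnected digraph $G$ is admissible if
and only if, for every vertex $a$ and every component $C$ of $G-N^+[a]$,
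\begin{enumerate}
\item[(i)] $C$ is consecutive and has at most two entries, and
\item[(ii)] $\widehat C\cup\{c\}$ is consecutive for every entry $c$ of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the order is not admissible. Then there are alternating arcs
$(a,b)$ and $(c,d)$ such that $(a,d)$ is not an arc. Let $C$ be the component
of $G-N^+[a]$ that contains $d$. Either $c\in C$, or $c$ is an entry of $C$.
Accordingly, the set $C$ or the set $\widehat C\cup\{c\}$ contains $c$ and $d$
but neither $a$ nor $b$, so it is not consecutive.

Suppose now that the order is admissible. Fix $a$ and $C$, and consider the
linear order obtained by cutting the circular order at $a$ and deleting $a$.

\begin{claim}\label{cl:between}
Let $(p,q)$ be an arc with $q\in C$, so that $p\neq a$, and let $I$ be the set
of vertices strictly between $p$ and $q$. Then $I\cap N^+(a)=\emptyset$.
Further, if a component $C'\neq C$ of $G-N^+[a]$ meets $I$, then $C$ and $C'$
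have two common entries, one of which is $p$.
\end{claim}

\begin{proof}
If $b\in I\cap N^+(a)$, then $(a,b)$ and $(p,q)$ alternate. Hence $(a,q)$ is an
arc, which contradicts $q\in C$.

Let $C'\neq C$ meet $I$. Since $G-p$ is connected and contains $a$, some vertex
$z\in C'\cap I$ is adjacent to a vertex $w\neq p$ outside $C'\cap I$. We have
$w\notin I$, since by the first part a neighbor of $z$ in $I$ would belong to
$C'$. We also have $w\neq q$, since there are no arcs between $C$ and $C'$.
Thus an arc between $z$ and $w$ alternates with $(p,q)$.

This arc is not $(z,w)$, as otherwise $(z,q)$ would be an arc between $C'$ and
$C$. So it is $(w,z)$, and admissibility gives the arcs $(w,q)$ and $(p,z)$.
Each of $p$ and $w$ now has an arc to $C$ and an arc to $C'$, and hence lies in
$N^+[a]$. Neither of them is $a$, since $a$ has no arc to $C$. Therefore both
are entries of $C$ and of $C'$.
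\end{proof}

By Claim~\ref{cl:between}, all the vertices between the ends of an arc inside
$C$ belong to $C$. As $C$ is connected, it is consecutive. By the first part of
the claim, an entry of $C$ is the vertex of $N^+(a)$ nearest to $C$ on its left
or on its right. This proves (i).

Let $c$ be an entry of $C$, and let $C_1$ be a component contained in
$\widehat C$. Then $c$ is also an entry of $C_1$. Apply the claim to an arc
from $c$ to $C_1$. Every vertex between $c$ and $C_1$ lies in a component that
shares two entries with $C_1$. By (i), this component has the same entries as
$C_1$, so it is contained in $\widehat C$. Hence $\widehat C\cup\{c\}$ is a
union of intervals that all contain $c$. This proves (ii).
\end{proof}

\begin{theorem}\label{th:digraphs}
Whether a digraph is outerconfluent can be decided in $O(n(n+m))$ time. If it
is, then a drawing can be constructed in polynomial time.
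\end{theorem}

\begin{proof}
By Lemma~\ref{le:admissible}, we have to find an admissible order. The
restriction of such an order to a block is admissible. Conversely, suppose that
two digraphs share only a vertex $c$ and have admissible orders $(c,\sigma_1)$
and $(c,\sigma_2)$. Then $(c,\sigma_1,\sigma_2)$ is admissible for their union,
since no arc of one alternates with an arc of the other. Hence we can process
the blocks separately. Those with at most two vertices impose no condition.

For each other block and each of its vertices $a$, compute the components and
their entries in linear time. Reject if some component has more than two
entries. Otherwise, group the components with two entries by bucket sorting.
The distinct sets listed in Lemma~\ref{le:directed} for the vertex $a$ have
total size linear in the number of vertices of the block. One PQ-tree
computation per block then finds an admissible order or shows that none exists.
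The total time is $O(n(n+m))$.
\end{proof}

\section{Conclusions and Open Problems}

We proved that a confluent graph need not be strongly confluent, and that every
example contains a triangle. For triangle-free graphs and for digraphs, we
reduced the existence of a drawing in a disk to consecutivity constraints.

Our algorithms do not settle the recognition of outerconfluent or strongly
outerconfluent graphs among all undirected graphs. By
Lemma~\ref{le:intervals}, the admissible orders of any connected graph are
still represented by a PQ-tree, but Lemma~\ref{le:forced} shows that further
conditions arise. We ask whether finitely many forbidden ordered subgraphs
describe these conditions, and whether an order satisfying them can be
extracted from the PQ-tree efficiently.

It would also be interesting to know how far the hypothesis of
Theorem~\ref{th:collapse} can be weakened. For example, does the theorem hold
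for all the graphs with no induced $K_4$ minus an edge? Finally, we have not
tried to minimize the graph $G_1$, and we do not know the size of a smallest
confluent graph that is not strongly confluent.

\end{document}
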